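\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\I}{\mathcal{I}}
\newcommand{\Ustirling}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\renewcommand{\arraystretch}{1.3}

\title{A uniform enumeration of inversion sequences\\ avoiding patterns of length 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Testart completed the enumeration of inversion sequences avoiding one or two patterns of length 3 by finding polynomial-time recurrences for 24 classes, case by case. We give a short proof of this result which works for every set of patterns of length 3. It consists of three elementary constructions, each taking the set of patterns as a parameter, and it uses no earlier enumerative result.
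\end{abstract}

\section{Introduction}

\subsection{Basic definitions}
A \emph{word} is a finite sequence of integers. An \emph{inversion sequence} of size $n$ is a word $\sigma=(\sigma_1,\dots,\sigma_n)$ with $0\leqslant\sigma_i<i$ for each $i$. A \emph{pattern} is a word whose set of values is an initial segment of the nonnegative integers. There are thirteen patterns of length 3:
$$000,\ 001,\ 010,\ 011,\ 012,\ 021,\ 100,\ 101,\ 102,\ 110,\ 120,\ 201,\ 210.$$
An \emph{occurrence} of a pattern $\rho$ in a word is a subsequence whose entries satisfy the same inequalities and equalities as those of $\rho$. A word \emph{avoids} a set of patterns $P$ if no member of $P$ occurs in it. We write $\I(P)$ for the set of inversion sequences avoiding $P$, and $\I_n(P)$ for those of size $n$.

\subsection{Context and summary of results}
The problem of computing $|\I_n(P)|$ goes back to Mansour and Shattuck \cite{MS} and to Corteel, Martinez, Savage and Weselcouch \cite{CMSW}. Yan and Lin \cite{YL} examined all pairs of patterns of length 3. After further progress in \cite{KMY,CL,Pan}, the pattern 010 and 23 pairs remained. Testart \cite{Tes} solved these 24 cases, where a solution means, following Wilf \cite{Wilf}, an algorithm computing $|\I_n(P)|$ in time polynomial in $n$.

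His proof derives 22 separate enumerations, many of which need their own auxiliary families of words. It also calls on a symmetry theorem for permutations of multisets, a known generating function for pattern-avoiding words, and bijections from \cite{YL}. Later, Testart \cite{TesLeft} gave new succession rules for single patterns and for two pairs, and Britt and Beaton \cite{BB} counted 14 further classes, noting that open problems remain for triples of patterns. These works also proceed one class at a time, and we know of no earlier uniform treatment. We prove the following.

\begin{thm}\label{thmMain}
For every set $P$ of patterns of length 3, the number $|\I_n(P)|$ can be computed in time polynomial in $n$. More precisely, the recurrences below compute it with $O(n^8)$ arithmetic operations on integers of $O(n\log n)$ bits.
\end{thm}

Taking $|P|\leqslant 2$ gives the main result of \cite{Tes}, including the cases which that article takes from the literature. Proposition \ref{propCases} divides the sets $P$ into three families, and Sections \ref{secSig}, \ref{secMax} and \ref{secBlocks} prove Theorem \ref{thmMain} for one family each. Table \ref{table} locates the 24 classes.

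\begin{table}[ht]
\centering\small
\begin{tabular}{|c|l|}
\hline
Section & Sets of patterns from \cite{Tes}\\
\hline
\ref{secSig} & \{000, 120\}, \{010, 120\}, \{011, 120\}, \{100, 120\}, \{101, 120\},\\
 & \{110, 120\}, \{120, 201\}, \{000, 102\}, \{010, 102\}, \{100, 102\},\\
 & \{102, 201\}, \{102, 210\}, \{000, 201\}, \{010, 201\}, \{110, 201\}\\
\hline
\ref{secMax} & \{000, 100\}, \{000, 210\}, \{100, 101\}, \{100, 110\}, \{101, 210\}\\
\hline
\ref{secBlocks} & \{010\}, \{000, 010\}, \{010, 110\}, \{010, 210\}\\
\hline
\end{tabular}
\caption{The 24 classes, grouped by the construction which counts them here.}
\label{table}
\end{table}

The basic operations are not new. Cutting at the first maximum is used for inversion sequences in \cite{MS} and \cite[Section 4]{Tes}, and is classical for permutations (see \cite{MV}). Inserting maxima is the method of \cite[Section 3]{Tes}. Our Section \ref{secBlocks} follows \cite[Section 4]{Tes} in counting the values that a prefix leaves available, and in growing words by inserting their smallest letter. The signatures of Section \ref{secSig} adapt to words the query-complete sets of Brignall, Huczynska and Vatter \cite{BHV}. For finite sets of patterns containing 021, Testart \cite{Tes021} has announced the stronger result that the generating function is algebraic. Our contribution is the division into three families and, for each family, one choice of statistics which serves all its members.

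Theorem \ref{thmMain} concerns polynomial-time enumeration only. The specialized recurrences of \cite{Tes} remain preferable for computing many terms, and we do not revisit the additional results of that article on algebraic generating functions and asymptotics.

\subsection{Notation and preliminaries}
We write $[a,b]$ for an interval of integers, and $\chi(A)$ for 1 or 0 according as the statement $A$ is true or false. Concatenation is denoted by a dot, $v^r$ is the word made of $r$ copies of $v$, and $w+1$ is the word $w$ with every entry increased by 1. The empty word has minimum $+\infty$ and maximum $-\infty$.

A \emph{generating tree} \cite{West} is described by a \emph{succession rule}, which lists the labels of the children of a node in terms of its own label. Such a rule is a recurrence for the number of nodes with each label at each level. Every count in this article is a number of words of length at most $n$ over $[0,n-1]$, so it has $O(n\log n)$ bits. We therefore only need to count operations.

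Throughout, $n\geqslant 1$, the set $P$ consists of patterns of length 3, and
$$R=\{000,\ 011,\ 100,\ 101,\ 110,\ 210\}.$$

\begin{prop}\label{propCases}
Without changing $\I(P)$, we may assume that one of the following holds:
\begin{enumerate}
\item $P$ contains one of 021, 102, 120, 201;
\item $P\subseteq R$;
\item $010\in P\subseteq R\cup\{010\}$.
\end{enumerate}
\end{prop}
\begin{proof}
If none of these holds, then $P$ contains 012 or 001. An inversion sequence begins with 0, so if it contains 120 then it contains 012. Hence if $012\in P$, we may add 120 to $P$.

Now let $\sigma\in\I(001)$, and take its longest prefix of the form $(0,1,\dots,k)$. The next entry, if any, is at most $k$. It repeats a value of the prefix, so no later entry exceeds it. The same argument applies to each later entry in turn. Thus $\sigma$ is increasing and then nonincreasing, and it avoids 102. Hence if $001\in P$, we may add 102 to $P$.
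\end{proof}

\section{Composing signatures}\label{secSig}

\subsection{Method}
Suppose that $P$ contains one of 021, 102, 120, 201. Given any set $B\subseteq[1,n]\times[0,n-1]$, we shall count the $P$-avoiding words $w$ of length $n$ such that $(p,w_p)\in B$ for all $p$. Inversion sequences correspond to $B=\{(p,v):v<p\}$. This more general problem is stable under reversing words and under replacing each value $v$ by $n-1-v$. These symmetries and their composition send 021, 102 and 201 to 120, so we may assume that $120\in P$.

Cut a nonempty 120-avoiding word at its first maximum $m$, as $\alpha\cdot m\cdot\beta$. Then
\begin{equation}\label{eqSplit}
\max(\alpha)<m,\qquad \max(\beta)\leqslant m,\qquad \max(\alpha)\leqslant\min(\beta),
\end{equation}
since if the last inequality failed, $(\max(\alpha),m,\min(\beta))$ would be an occurrence of 120. So the three parts can only share their extreme values. This lets us follow all thirteen patterns at once.

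Let $x$ be a possibly empty subsequence of a word $w$. The \emph{marked pattern} of $x$ in $w$ is the pattern of which $x$ is an occurrence, together with marks showing which entries of $x$ equal $\min(w)$ and which equal $\max(w)$. The \emph{signature} of $w$ is the triple $(\min(w),\max(w),T)$, where $T$ is the set of marked patterns of all subsequences of $w$ of length at most 3. The number of possible sets $T$ is bounded by an absolute constant, and $T$ tells us whether $w$ avoids $P$.

\begin{lem}\label{lemSig}
If \eqref{eqSplit} holds, the signature of $w=\alpha\cdot m\cdot\beta$ can be computed from $m$ and the signatures of $\alpha$ and $\beta$, in a bounded number of operations.
\end{lem}
\begin{proof}
The maximum of $w$ is $m$, and its minimum is the least of $\min(\alpha)$, $m$, $\min(\beta)$. The subsequences of $w$ are the words $x\cdot y$ and $x\cdot m\cdot y$, where $x$ and $y$ are any subsequences of $\alpha$ and $\beta$ respectively. Suppose we know the marked patterns of $x$ in $\alpha$ and of $y$ in $\beta$. They give the comparisons within $x$ and within $y$, and \eqref{eqSplit} gives the others:
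\begin{itemize}
\item an entry of $x$ is less than $m$;
\item an entry of $y$ is at most $m$, with equality exactly when it is marked as a maximum and $\max(\beta)=m$;
\item an entry of $x$ is at most an entry of $y$, with equality exactly when the former is marked as a maximum, the latter as a minimum, and $\max(\alpha)=\min(\beta)$.
\end{itemize}
Finally, an entry of $x$ or $y$ equals $\min(w)$ exactly when it is marked as a minimum and the minimum of its part is $\min(w)$. This determines the marked patterns of $x\cdot y$ and $x\cdot m\cdot y$ in $w$. We keep those of length at most 3.
\end{proof}

If $\alpha$ and $\beta$ have signatures $S'$ and $S''$, we denote the resulting signature by $S'*m*S''$. It is defined only when \eqref{eqSplit} holds, a condition which can be read from $S'$, $m$ and $S''$.

\subsection{The sets containing 120}
For $1\leqslant i\leqslant j+1\leqslant n+1$, let $\mathfrak a_{i,j,S}$ be the number of $P$-avoiding words $(w_i,\dots,w_j)$ of signature $S$ such that $(p,w_p)\in B$ for all $p\in[i,j]$. When $j=i-1$, this number is 1 for the signature of the empty word and 0 otherwise. It is also 0 whenever $S$ records a pattern of $P$. The number we want is $\sum_S\mathfrak a_{1,n,S}$.

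\begin{thm}\label{thmSig}
If $i\leqslant j$ and $S$ records no pattern of $P$, then
$$\mathfrak a_{i,j,S}=\sum_{\substack{(p,m)\in B\\ i\leqslant p\leqslant j}}\ \ \sum_{\substack{S',S''\\ S'*m*S''=S}}\mathfrak a_{i,p-1,S'}\cdot\mathfrak a_{p+1,j,S''}.$$
\end{thm}
\begin{proof}
Cut a word counted on the left at its first maximum $w_p=m$. The parts $\alpha$ and $\beta$ avoid $P$ and satisfy \eqref{eqSplit}, so they are counted on the right. Conversely, take $p,m,\alpha,\beta$ counted on the right. The word $\alpha\cdot m\cdot\beta$ has its first maximum at position $p$ by \eqref{eqSplit}. It has signature $S$ by Lemma \ref{lemSig}, and therefore avoids $P$.
\end{proof}

There are $O(n^2)$ signatures, so $O(n^8)$ tuples $(i,j,p,m,S',S'')$, and each contributes to at most one $S$. This proves Theorem \ref{thmMain} in case 1.

\section{Inserting the last maximum}\label{secMax}

\subsection{Method}
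Suppose that $P\subseteq R$. Take an inversion sequence of size at least 2 whose last maximum has value $v$ and position $p$. Deleting this entry leaves an inversion sequence, since the entries which move left are less than $v<p$ and land at positions at least $p$. Deletion also preserves avoidance. It thus arranges the nonempty sequences of $\I(P)$ into a tree with root $(0)$.

Let $\sigma\in\I_n(P)$ have maximum $m$, last attained at position $q$. Its children are the $P$-avoiding words obtained by inserting a value $v$ at a position $p\leqslant n+1$, where either $m<v<p$, or $v=m$ and $p>q$.

Call a pair of positions $i<j$ of $\sigma$ \emph{critical} if $100\in P$ and $\sigma_i=\sigma_j$, or if $210\in P$ and $\sigma_i>\sigma_j$. Let $s$ be the largest position at which a critical pair starts, with $s=0$ if there is none. Let $r=1$ if $m$ appears once in $\sigma$, and $r=2$ otherwise. We label $\sigma$ by $(m,q,r,s)$.

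\subsection{The subsets of \texorpdfstring{$R$}{R}}

\begin{thm}\label{thmMax}
The root has label $(0,1,1,0)$, and the children of a sequence of size $n$ are given by
$$\begin{array}{rcll}
(m,q,r,s)&\leadsto&(v,\,p,\,1,\,s_p)&\text{for } v>m,\ \max(s,v)<p\leqslant n+1,\\
&&\big(m,\,p,\,2,\,\max(s_p,\,q\,\chi(100\in P))\big)&\text{for } \max(s,q)<p\leqslant n+1 \text{ if \eqref{eqRepeat} holds.}
\end{array}$$
Here $s_p=p$ if $210\in P$ and $p\leqslant n$, and $s_p=s$ otherwise. The condition on the second line is
\begin{equation}\label{eqRepeat}
\begin{aligned}
000\in P&\implies r=1,&\qquad 011\in P&\implies m=0,\\
101\in P&\implies p=q+1,&\qquad 110\in P&\implies p=n+1.
\end{aligned}
\end{equation}
\end{thm}
\begin{proof}
Insert $v$ at position $p$ as above. The new entry is a maximum, and all entries to its right are smaller. Any occurrence of a pattern of $P$ must use it, and so must use it as its last maximum.

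For the patterns 100 and 210, this means that the new entry is followed by a critical pair. This happens if and only if $p\leqslant s$.

The four other patterns of $R$ have a repeated maximum, so they can only appear if $v=m$. In that case 000 appears if and only if $r=2$. The pattern 011 appears if and only if $m>0$, since $\sigma_1=0$. The pattern 110 appears if and only if the new entry is not last. If $101\in P$, the maxima of $\sigma$ are consecutive, so 101 appears if and only if $p>q+1$. This gives \eqref{eqRepeat}.

It remains to update $s$. The old critical pairs start at positions at most $s<p$, which do not move. If $210\in P$ and $p\leqslant n$, new critical pairs start at $p$. If $100\in P$ and $v=m$, new critical pairs start at the old maxima, the last of which is at position $q$. There are no other new ones.
\end{proof}

Up to size $n$ there are $O(n^4)$ choices of a size and a label, each with $O(n^2)$ children. This proves Theorem \ref{thmMain} in case 2, with $O(n^6)$ operations. For example, for $P=\{100,110\}$ the first five levels have $1,2,6,22,93$ nodes, as in \cite[Table 2]{Tes}.

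\section{Concatenating blocks}\label{secBlocks}

\subsection{Method}
Suppose that $010\in P\subseteq R\cup\{010\}$. An inversion sequence begins with 0, so it avoids 011 exactly when no positive value is repeated. We treat this condition separately, and set
$$Q=P\setminus\{011\}\subseteq\{000,\ 010,\ 100,\ 101,\ 110,\ 210\}.$$
A value $x$ is \emph{free} for a word $w$ if $x$ does not appear in $w$ and $w\cdot x$ avoids $Q$.

\begin{rem}\label{remFree}
Suppose that $w$ avoids $Q$ and does not contain the value $x$. An occurrence of a pattern of $Q$ in $w\cdot x$ ends with $x$, which differs from its other two entries. The pattern is therefore 110 or 210. Hence only the entries of $w$ greater than $x$ can prevent $x$ from being free. In particular, every $x>\max(w)$ is free.
\end{rem}

\begin{lem}\label{lemGlue}
Let $\alpha$ and $\beta$ be nonempty words with $\beta_1>\max(\alpha)$. Then $\alpha\cdot\beta$ avoids $Q$ if and only if $\alpha$ and $\beta$ avoid $Q$ and every entry of $\beta$ is free for $\alpha$. In that case, a value is free for $\alpha\cdot\beta$ if and only if it is free for both $\alpha$ and $\beta$.
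\end{lem}
\begin{proof}
If $\alpha\cdot\beta$ avoids $Q$, then so do its subsequences. Moreover no value $x$ appears in both parts, since $(x,\beta_1,x)$ would be an occurrence of 010. So the conditions are necessary.

Conversely, assume them, and consider an occurrence of a pattern of $Q$ in $\alpha\cdot\beta$. It meets both parts. It cannot have two entries in $\alpha$, because its last entry is free for $\alpha$. So only its first entry lies in $\alpha$, and this entry differs from the other two. The pattern is then 100 or 210. Replacing the first entry by the larger entry $\beta_1$ gives an occurrence in $\beta$, a contradiction.

For the last assertion, apply the first one to $\alpha$ and $\beta\cdot x$.
\end{proof}

\subsection{The remaining sets containing 010}
Let $\mathfrak a_{n,m,t}$ be the number of sequences in $\I_n(P)$ with maximum $m$ and with $t$ free values in $[0,m]$, so that $|\I_n(P)|=\sum_{m,t}\mathfrak a_{n,m,t}$. Clearly $\mathfrak a_{n,0,t}=\chi(t=0\text{ and }0^n\text{ avoids }P)$.

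Let $\mathfrak B_k$ be the set of words over $[0,k]$ which begin with $k$, avoid $Q$, and, if $011\in P$, have no repeated value. We call these words \emph{blocks}. Let $\mathfrak b_{\ell,k,t}$ be the number of blocks in $\mathfrak B_k$ of length $\ell$ with $t$ free values in $[0,k]$.

\begin{thm}\label{thmBlocks}
For all $0<m<n$ and $t\geqslant 0$,
$$\mathfrak a_{n,m,t}=\sum_{p=m}^{n-1}\ \sum_{j=0}^{m-1}\ \sum_{i=0}^{j}\mathfrak a_{p,j,i}\cdot\mathfrak b_{n-p,\,i+m-j-1,\,t}.$$
\end{thm}
\begin{proof}
Cutting just before the first maximum identifies the inversion sequences of size $n$ and maximum $m$ with the following pairs $(\alpha,\beta)$: the word $\alpha$ is an inversion sequence of size $p\in[m,n-1]$ and maximum $j<m$, and $\beta$ is a word of length $n-p$ over $[0,m]$ beginning with $m$.

By Lemma \ref{lemGlue}, $\alpha\cdot\beta$ avoids $Q$ exactly when both parts do and $\beta$ only uses values free for $\alpha$. These values are positive and absent from $\alpha$. So $\alpha\cdot\beta$ then avoids 011 exactly when $\alpha$ does and $\beta$ has no repeated value.

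Fix $\alpha\in\I_p(P)$ with maximum $j$ and with $i$ free values in $[0,j]$. By Remark \ref{remFree}, it has $i+m-j$ free values in $[0,m]$, the largest being $m$. Rename them $0,\dots,k$ in increasing order, where $k=i+m-j-1$. This identifies the possible words $\beta$ with the blocks of length $n-p$ in $\mathfrak B_k$. By Lemma \ref{lemGlue}, it also identifies the free values of $\alpha\cdot\beta$ in $[0,m]$ with those of the block in $[0,k]$.
\end{proof}

It remains to count blocks. A \emph{site} of a block is the gap just after one of its entries. It is \emph{active} if inserting $-1$ there gives a word avoiding $Q$. We label a block of $\mathfrak B_k$ by $(\ell,s,e,t)$, where $\ell$ is its length, $s$ is its number of active sites, $e=\chi(\text{the last site is active})$, and $t$ is its number of free values in $[0,k]$.

Call $r\geqslant1$ \emph{admissible} if $0^r\in\mathfrak B_0$. This means that $r\leqslant2$ when $000\in P$, and $r=1$ when $011\in P$. Set
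$$c_r=\sum_{h=1}^{r-1}\chi(1^h\cdot0\cdot1^{r-h}\text{ avoids }Q),\qquad d_r=\chi(1^r\cdot0\text{ avoids }Q),\qquad g=\chi(210\notin P).$$
By definition, the block $0^r$ has label $(r,\,c_r+d_r,\,d_r,\,0)$.

\begin{lem}\label{lemBlocks}
The labels of the blocks of $\mathfrak B_{k+1}$ are obtained from those of $\mathfrak B_k$ by the rule
$$\begin{array}{rcl}
(\ell,s,e,t)&\leadsto&(\ell,\ s,\ e,\ t+e),\\
&&\big(\ell+r,\ \ i+g\,c_r+g\,d_r(s-i+1),\ \ g\,d_r\,e,\ \ t\big).
\end{array}$$
On the second line, $i$ ranges over $[1,s]$ and $r$ over the admissible integers, with $r=1$ if $100\in P$.
\end{lem}
\begin{proof}
The parent $w\in\mathfrak B_k$ of a block of $\mathfrak B_{k+1}$ is obtained by deleting its zeros and subtracting 1 from the other entries. The zeros are consecutive, since 010 is avoided. So the children of $w$ are $w+1$ and the blocks obtained by inserting a run $0^r$ in a site of $w+1$.

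Such an insertion creates an occurrence of a pattern of $Q$ using exactly one zero if and only if the site is inactive. An occurrence using several zeros can only be 000 or 100, since the zeros are consecutive. The former appears when $r\geqslant3$, and the latter when $r\geqslant2$. If $011\in P$, a block must also have $r=1$. Thus we obtain a block exactly when $r$ is as stated and the site is the $i$-th active site from the left, for some $i\in[1,s]$.

To find the active sites of this child, insert $-1$ in it. An occurrence using no zero appears if and only if the corresponding site of $w$ is inactive. This leaves $i$ candidate sites to the left of the run, $r-1$ inside it, and $s-i+1$ to its right. The last site is a candidate if and only if $e=1$. An occurrence using both $-1$ and a zero has one of the forms
$$(0,-1,0),\qquad(0,0,-1),\qquad(y,0,-1)\text{ with }y>0.$$
So the $i$ candidates on the left are active. If $210\in P$, no other candidate is, as we may take the first entry for $y$. If $210\notin P$, only the run matters: $c_r$ of the inner sites are active, and the candidates on the right are active if and only if $d_r=1$. This gives the new values of $s$ and $e$. For the child $w+1$ they do not change.

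Finally, by Remark \ref{remFree}, a value $x+1\geqslant1$ is free for a child if and only if $x$ is free for $w$. The value 0 can be free only for the child $w+1$, and it is so exactly when $e=1$.
\end{proof}

We only need blocks with $k,\ell<n$. There are then $O(n^4)$ choices of $k$ and a label, each with $O(n^2)$ children. Theorem \ref{thmBlocks} involves $O(n^3)$ sums of $O(n^3)$ terms. So $O(n^6)$ operations suffice in case 3, and the proof of Theorem \ref{thmMain} is complete. For example, for $P=\{010,110\}$ the recurrences give $1,2,5,15,52,201$, as in \cite[Table 2]{Tes}.

\subsection{The pattern 010}
We end by recovering Testart's formula for the single pattern 010. When $P=\{010\}$ every site is active, so $s=\ell$ and $e=1$. To build a block counted by $\mathfrak b_{\ell,k,t}$, we choose which $t$ of the $k$ steps of Lemma \ref{lemBlocks} insert nothing, then the lengths $\ell_1<\dots<\ell_{k-t}$ reached just before the other steps, and a site at each of those steps. Hence
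$$\mathfrak b_{\ell,k,t}=\binom kt\sum_{1\leqslant\ell_1<\dots<\ell_{k-t}<\ell}\ell_1\cdots\ell_{k-t}=\binom kt\Ustirling{\ell}{\ell-k+t},$$
where the unsigned Stirling number of the first kind $\Ustirling{\ell}{h}$ is the coefficient of $x^h$ in $x(x+1)\cdots(x+\ell-1)$. Here the free values are just the unused ones, so a sequence counted by $\mathfrak a_{n,m,t}$ has $m+1-t$ distinct values. After this change of index, Theorem \ref{thmBlocks} is the recurrence for $\I(010)$ found in \cite{Tes}.

\end{document}
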